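# The effective model structure without infinite coproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambino, Henry, Sattler and Szumiło constructed the effective model structure on simplicial objects in a countably lextensive category. We show that countable coproducts are not needed: the model structure exists, and is proper, over every lextensive category with parametrised list objects. Over a locally Cartesian closed lextensive category, it exists if and only if there is a natural numbers object. The proof rests on a criterion, valid over any category with finite limits and finite coproducts, which reduces existence and right properness to a single factorisation property. We also show that existence fails for compact Hausdorff spaces and for a certain locally presentable category. Over any locally presentable category, one still obtains a left proper model structure by allowing fewer fibrations with non-fibrant codomain.

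## Introduction

**Context and motivation.** Let $\mathcal E$ be a category with finite limits and $\mathsf s\mathcal E$ its category of simplicial objects. A map of $\mathsf s\mathcal E$ is a Kan fibration if horn fillers can be chosen by morphisms of $\mathcal E$, and a trivial Kan fibration if the same holds for boundaries. The main theorem of Gambino, Henry, Sattler and Szumiło [GHSS, Theorem 9.9] states that these classes determine a model structure, the *effective model structure*, when $\mathcal E$ is countably lextensive. This means that countable coproducts exist, are disjoint and are stable under pullback. A special case was found independently by Hörmann [Hör].

This hypothesis excludes the effective topos and the category of assemblies, although realizability is one of the motivations given in [GHSS]. It also leaves open what happens without extensivity. For locally presentable $\mathcal E$, the discussion in [GHSS, Remark 9.10] produces semi-model structures but not a Quillen model structure.

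The closest other results are the constructive versions of the Kan–Quillen model structure [Hen1, GSS]. Interpreted in a topos with a natural numbers object, they concern presheaves on the *internal* simplex category, which in general form a different category from $\mathsf s\mathcal E$. They also use structure that a lextensive category need not have. Stekelenburg [Ste] treats internal simplicial objects in realizability categories, restricting to a subcategory to avoid the missing colimits.

**Main results.** A *locos* is a lextensive category with parametrised list objects [Coc]. Every countably lextensive category is a locos. So is every elementary topos with a natural numbers object, every category of assemblies and every arithmetic universe. We prove:

- Theorem 5.1: over any locos, the effective model structure exists and is left and right proper.
- Theorem 6.3: over a locally Cartesian closed lextensive category, and in particular over an elementary topos, it exists if and only if there is a natural numbers object.
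- Theorem 2.1: over any category with finite limits and finite coproducts, it exists and is right proper if and only if a Frobenius-type factorisation property holds.
- Theorem 7.2: it does not exist over compact Hausdorff spaces, nor over a certain locally presentable category. Hence no assumption on the mere existence of limits and colimits suffices.
- Theorem 7.3: over any locally presentable category, there is a left proper model structure with the same cofibrations and fibrant objects.

We do not know whether list objects are necessary over a lextensive category that is not locally Cartesian closed.

**Novel aspects.** The proof in [GHSS] extends fibrations along trivial cofibrations, using pushforward functors and sequential colimits. Neither tool is used here. Instead, we apply descent in presheaves of spaces to the Čech nerve of a path fibration, and show that the Frobenius property alone yields the model structure. This step needs no extensivity.

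To verify the Frobenius property in a locos, we replace the small object argument by a construction with finite trees, one dimension at a time. It is an internal form of the free algebraic Kan complexes of Nikolaus [Nik]. Its cells are ordered by an internal rank function, in the spirit of Moss's presentations of anodyne extensions [Mos]. The lifting of deformations along fibrations is taken from [GS] and [GHSS, Section 7]. The necessity of natural numbers relies on a theorem of Sattler and Wärn [SW].

**Outline of the paper.** Sections 1 and 2 introduce the weak equivalences and prove the criterion. Sections 3–5 verify it for locoi. Section 6 proves the converse in the locally Cartesian closed case. Section 7 contains the counterexamples and treats locally presentable categories.

**Remark.** We work classically, and pass to a larger universe when forming presheaves on $\mathcal E$.

## 1. Fibrations and weak equivalences

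In this section and the next, $\mathcal E$ is a category with finite limits and finite coproducts. We recall the basic notions of [GHSS, Section 1] and define the weak equivalences directly.

Objects of $\mathcal E$ are identified with constant simplicial objects. For $X\in\mathsf s\mathcal E$ and $E\in\mathcal E$, let $X[E]$ be the simplicial set $\mathcal E(E,X_\bullet)$. A property of simplicial sets holds *pointwise* if it holds after applying $(-)[E]$ for every $E$. For a finite simplicial set $K$, we have objects $X(K)\in\mathcal E$ and $K\otimes X,\ K\pitchfork X\in\mathsf s\mathcal E$ determined by
$$\mathcal E(E,X(K))=\mathsf{sSet}(K,X[E]),\qquad (K\otimes X)_m=\coprod_{K_m}X_m,\qquad (K\pitchfork X)[E]=X[E]^K .$$
The functor $K\otimes-$ is left adjoint to $K\pitchfork-$. We put $\operatorname{Hom}(X,Z)_m=\mathsf s\mathcal E(\Delta^m\otimes X,Z)$.

A map $X\to Y$ is a *fibration* if it is pointwise a Kan fibration. Equivalently,
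$$X(L)\to X(K)\times_{Y(K)}Y(L)$$
has a section for every horn inclusion $K\subset L$. It then has a section for every anodyne inclusion of finite simplicial sets. *Trivial fibrations* are defined likewise, using boundary inclusions. An object $X$ is a *Kan complex* if $X\to1$ is a fibration; constant objects are examples. The usual properties of pullback cotensors hold, since they hold pointwise.

A map is a *cofibration* if it has the left lifting property against trivial fibrations. It is *anodyne* if it has the left lifting property against fibrations.

As in [GHSS, Section 9], a model structure is only required to have pushouts along cofibrations and pullbacks along fibrations, besides an initial and a terminal object.

**Definition 1.1.** The *effective model structure* on $\mathsf s\mathcal E$, if it exists, is the model structure with the fibrations and trivial fibrations just defined.

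A *cell map* $A\to B$ is obtained by attaching $\Delta^n\otimes E_n$ along a map from $\partial\Delta^n\otimes E_n$, successively for $n=0,1,\dots$. Then
$$B_m=A_m\sqcup\coprod_{[m]\twoheadrightarrow[n]}E_n ,$$
so only finite coproducts are involved. Cell maps are cofibrations.

**Lemma 1.2.** *Every map factors as a cell map followed by a trivial fibration. Pushouts along cofibrations exist and are computed levelwise.*

*Proof.* Given $A\to Y$, put $B^{-1}=A$. Obtain $B^n$ from $B^{n-1}$ by attaching $\Delta^n\otimes E_n$, where
$$E_n=B^{n-1}(\partial\Delta^n)\times_{Y(\partial\Delta^n)}Y_n .$$
The resulting object $B$ satisfies $B(\partial\Delta^n)=B^{n-1}(\partial\Delta^n)$, and $E_n\to B_n$ is the required section.

It follows that a cofibration $A\to B$ is a retract, under $A$, of a cell map. Thus $A_n\to B_n$ is a retract, under $A_n$, of a coproduct inclusion. Coproduct inclusions have pushouts and idempotents split in $\mathcal E$, which proves the second claim. ∎

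Let $\mathcal P$ be the $\infty$-category of presheaves of spaces on $\mathcal E$. An object $X\in\mathsf s\mathcal E$ determines $|X|\in\mathcal P$, given by $E\mapsto X[E]$. It is the colimit of the representables $X_n$. The functor $|-|$ preserves pullbacks along fibrations.

Let $\mathcal K\subset\mathcal P$ be the full subcategory of objects equivalent to $|Z|$ for some Kan complex $Z$. A map of $\mathcal P$ is a *$\mathcal K$-equivalence* if it induces an equivalence on mapping spaces into every object of $\mathcal K$. For a Kan complex $Z$ we have
$$\operatorname{Map}(|X|,|Z|)\simeq R(X,Z):=\operatorname*{holim}_{[n]\in\Delta}Z[X_n].$$

**Definition 1.3.** A map $f$ of $\mathsf s\mathcal E$ is a *weak equivalence* if $|f|$ is a $\mathcal K$-equivalence.

**Lemma 1.4.**

1. *Weak equivalences satisfy 2-out-of-3, are closed under retracts and include the pointwise weak equivalences. A weak equivalence between Kan complexes is a pointwise weak equivalence.*
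2. *Anodyne maps between cofibrant objects are weak equivalences.*
3. *Weak equivalences are stable under pushout along cofibrations.*

*Proof.* Part (1) follows from the definition and the Yoneda lemma in $\mathcal K$. For the other parts, fix a Kan complex $Z$.

The simplicial set $\operatorname{Hom}(X,Z)$ is the totalisation of the cosimplicial space $Z[X_\bullet]$. Suppose that $\varnothing\to X$ is a cell map. Then the $n$-th matching map of $Z[X_\bullet]$ is a product projection with fibre $Z[E_n]$, so $Z[X_\bullet]$ is Reedy fibrant. Hence the natural map $\operatorname{Hom}(X,Z)\to R(X,Z)$ is a weak equivalence [BK, XI.4.4]. By retracts, this holds for all cofibrant $X$. If $A\to B$ is anodyne, it lifts against $\Delta^m\pitchfork Z\to\partial\Delta^m\pitchfork Z$, so $\operatorname{Hom}(B,Z)\to\operatorname{Hom}(A,Z)$ is a trivial Kan fibration. This proves (2).

If $A\to B$ is a cofibration, then $Z[B_n]\to Z[A_n]$ is a retract of a projection with Kan fibre, so it is a Kan fibration. Therefore $R(-,Z)$ sends pushouts along $A\to B$ to homotopy pullbacks. This proves (3). ∎

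## 2. A criterion for existence

We now reduce the existence of the model structure to the following property.

> **(F)** Every map of $\mathsf s\mathcal E$ factors as an anodyne map $j$ followed by a fibration, in such a way that every pullback of $j$ along a fibration is a weak equivalence.

**Theorem 2.1.** *Let $\mathcal E$ have finite limits and finite coproducts. The effective model structure on $\mathsf s\mathcal E$ exists and is right proper if and only if (F) holds. In that case:*

1. *its weak equivalences are those of Definition 1.3, and it is also left proper;*
2. *a map between fibrations over a common base is a weak equivalence if and only if it is a pointwise weak equivalence.*

Until the proof of the theorem, assume (F). Anodyne maps and fibrations then form a weak factorisation system. Every anodyne map is a retract of a map $j$ as in (F), and hence a weak equivalence.

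In particular, each $|X|$ admits a $\mathcal K$-equivalence to an object of $\mathcal K$. Such a map is a reflection into $\mathcal K$. We thus obtain a functor $\lambda\colon\mathsf s\mathcal E\to\mathcal K$ with a natural $\mathcal K$-equivalence $|X|\to\lambda X$. It inverts exactly the weak equivalences, and $\lambda Z\simeq|Z|$ for Kan complexes $Z$.

We use two standard facts about the $\infty$-topos $\mathcal P$, in which all limits and colimits below are formed.

- A simplicial object $G$ is a *groupoid object* if $G_n\simeq G_S\times_{G_{\{s\}}}G_{S'}$ whenever $[n]=S\cup S'$ and $S\cap S'=\{s\}$. Equivalently, $G_n\to G(\Lambda^n_k)$ is an equivalence for all $n\ge2$ and all $k$ [Lur, Proposition 6.1.2.6].
- *Descent:* if $G'\to G$ is a Cartesian transformation of simplicial objects, then $G'_0\simeq G_0\times_{\operatorname{colim}G}\operatorname{colim}G'$ [Lur, Theorem 6.1.3.9].

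The next lemma uses the passage from a Segal space to its zeroth row, familiar from [JT].

**Lemma 2.2.** *Let $G\colon\Delta^{\mathrm{op}}\to\mathsf s\mathcal E$ be such that $\lambda G$ is a groupoid object. Then $\operatorname{colim}\lambda G$ belongs to $\mathcal K$.*

*Proof.* We first replace $G$ by a Reedy fibrant diagram, along a levelwise anodyne map. At stage $n$ of the usual construction, we factor the matching map as an anodyne map $G_n\to V$ followed by a fibration. We then attach to $G_m$ one copy of $V$ for each surjection $[m]\to[n]$. These pushouts exist by Lemma 1.2, and each $G_m$ changes only finitely often.

We may thus assume that $G$ is Reedy fibrant, so that $\lambda G_n\simeq|G_n|$. Define $Z\in\mathsf s\mathcal E$ by $Z_n=(G_n)_0$. Fix $E$ and consider the Reedy fibrant simplicial space $Q_n=G_n[E]$. Its zeroth row $Q_{\bullet,0}$ is $Z[E]$.

For $n\ge2$, the map $Q_n\to Q(\Lambda^n_k)$ is a trivial Kan fibration. For $n=1$, it is split by the degeneracy. In both cases it is surjective on vertices, so $Z$ is a Kan complex.

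The Kan fibrations $Q_n\to Q(\partial\Delta^n)$ lift against $\Delta^0\to\Delta^m$. This says that $Q_{\bullet,m}\to Q_{\bullet,0}$ is a trivial Kan fibration. Its section $Q_{\bullet,0}\to Q_{\bullet,m}$ is therefore a weak equivalence for every $m$, and so is $Z[E]\to\operatorname{diag}Q$. The last map is natural in $E$, whence $|Z|\simeq\operatorname{colim}\lambda G$. ∎

**Proposition 2.3.** *The functor $\lambda$ preserves pullbacks along fibrations.*

*Proof.* Let $X\to Y$ be a fibration. Factor the canonical map $Y_0\to Y$ as $Y_0\to P\to Y$, as in (F).

*Step 1: fibrations over $P$.* For a fibration $W\to P$, put $W^\circ=W\times_PY_0$. This is a Kan complex, because $Y_0$ is one, and $W^\circ\to W$ is a weak equivalence by (F). Hence $\lambda W\simeq|W^\circ|$. Since $(-)^\circ$ preserves fibre products, we obtain
$$\lambda(W\times_PW')\simeq\lambda W\times_{\lambda P}\lambda W'\tag{2.1}$$
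for all fibrations $W,W'$ over $P$.

*Step 2: the Čech nerve.* Let $C_n=P\times_Y\dots\times_YP$, with $n+1$ factors, and let $D_n=X\times_YC_n$. We have
$$C_n=C_S\times_{C_{\{s\}}}C_{S'},\qquad D_n=D_{\{s\}}\times_{C_{\{s\}}}C_n ,$$
and these are fibre products of fibrations over $C_{\{s\}}=P$. By (2.1), $\lambda C$ is a groupoid object and $\lambda D\to\lambda C$ is Cartesian. Hence $\lambda D$ is a groupoid object too.

The fibration $P\to Y$ is pointwise surjective on vertices, so $|Y|\simeq\operatorname{colim}|C|$. Thus $|Y|\to\operatorname{colim}\lambda C$ is a colimit of $\mathcal K$-equivalences, and so is itself a $\mathcal K$-equivalence. Its codomain lies in $\mathcal K$ by Lemma 2.2. Therefore $\operatorname{colim}\lambda C\to\lambda Y$ is an equivalence. Likewise $\operatorname{colim}\lambda D\simeq\lambda X$.

Now $\lambda C_0\simeq Y_0$ and $\lambda D_0\simeq|X\times_YY_0|$. We conclude, using descent, that
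$$Y_0\to\lambda Y\ \text{ is an effective epimorphism},\qquad |X\times_YY_0|\simeq Y_0\times_{\lambda Y}\lambda X.\tag{2.2}$$

*Step 3: arbitrary base change.* Let $Y'\to Y$ be any map and put $X'=Y'\times_YX$. The object $X'\times_{Y'}Y'_0$ is the pullback of the fibration $X\times_YY_0\to Y_0$ along $Y'_0\to Y_0$. Applying (2.2) to both $X\to Y$ and $X'\to Y'$, we see that
$$\lambda X'\to\lambda Y'\times_{\lambda Y}\lambda X$$
becomes an equivalence after pullback along $Y'_0\to\lambda Y'$. The latter is an effective epimorphism, so the displayed map is an equivalence. ∎

*Proof of Theorem 2.1.* Assume (F). Let $X\to X'$ be a weak equivalence between fibrations over $Y$. By Proposition 2.3, its pullback to $Y_0$ is a weak equivalence between Kan complexes, hence a pointwise one. So $X[E]\to X'[E]$ is an equivalence on the fibres over every vertex of $Y[E]$, and therefore a weak equivalence. This proves (2).

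Taking $X'=Y$ shows that a fibration is trivial exactly when it is a weak equivalence. Anodyne maps are cofibrations and weak equivalences. Conversely, factor a cofibration that is a weak equivalence as an anodyne map followed by a fibration. This fibration is trivial, so the given map is a retract of the anodyne one. Together with Lemmas 1.2 and 1.4, this gives a left proper model structure. It is right proper by Proposition 2.3.

Now suppose that the effective model structure exists and is right proper, and let $\mathbf W$ be its class of weak equivalences. For $f\in\mathbf W$, a cofibrant replacement of $f$ factors as an anodyne map between cofibrant objects followed by a trivial fibration. By Lemma 1.4, $f$ is a weak equivalence in the sense of Definition 1.3. Pullbacks of anodyne maps along fibrations lie in $\mathbf W$, so (F) holds. The model structure constructed above has the same fibrations and trivial fibrations as the given one, so they agree. ∎

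## 3. Finite induction

This section provides the two principles that replace countable colimits: recursion on a rank, and the formation of finite trees.

Recall that $\mathcal E$ is *lextensive* if it has finite limits and disjoint, pullback-stable finite coproducts. In such a category we argue with generalised elements, distinguishing cases only along complemented subobjects. For a map $T\to D$, we write $T(x)$ for the fibre over $x$.

**Definition 3.1.** A *locos* is a lextensive category in which every object $A$ has a *parametrised list object*. This is an object $\operatorname{List}A$, with an empty list $[\,]$ and an operation $(\ell,a)\mapsto\ell a$, with the following property. For all $b\colon\Gamma\to B$ and $c\colon B\times A\to B$, there is a unique $h\colon\Gamma\times\operatorname{List}A\to B$ with $h(\gamma,[\,])=b(\gamma)$ and $h(\gamma,\ell a)=c(h(\gamma,\ell),a)$.

Let $\mathcal E$ be a locos. Then $N=\operatorname{List}1$ is a parametrised natural numbers object. Primitive recursive arithmetic is available, and equality and order on $N$ are complemented [Coc, Mai].

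Applying the universal property to the total object of a family over $\Gamma\times N$, we can define sections of that family by recursion. In particular, induction holds for subobjects. The same is true with $\operatorname{List}A$ in place of $N$.

The next lemma is due to Desrochers [Des]. We include its short proof.

**Lemma 3.2.** *For $n\colon\Gamma\to N$, every family $T(\gamma,i)$ indexed by $i<n(\gamma)$ has a dependent product $\prod_{i<n(\gamma)}T(\gamma,i)$ over $\Gamma$.*

*Proof.* List recursion defines the length $|\ell|$ and the entries $\ell_i$ for $i<|\ell|$. Given an $A$-valued map $f(\gamma,i)$, recursion on $j\le n(\gamma)$ defines the list $\operatorname{tab}(f,j)$ of its first $j$ values. By induction on $j$, this list has length $j$ and entries $f(\gamma,i)$.

Conversely, $\operatorname{tab}(\ell_{(-)},|\ell|)=\ell$ by induction on $\ell$. The inductive step uses that $\ell a$ and $\ell$ have the same tabulations for $j\le|\ell|$, which follows by induction on $j$. So lists of length $n(\gamma)$ represent maps defined on $\{i<n(\gamma)\}$. The required product is the fibre of the map $\operatorname{List}T\to\operatorname{List}\{(\gamma,i)\mid i<n(\gamma)\}$ over the tabulation of the identity. ∎

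From now on we use only $N$ and Lemma 3.2. In particular, statements proved by induction may contain bounded universal quantifiers. We code words over $\{1,\dots,r\}$ by natural numbers, so products over the words of a given or bounded length exist.

**Lemma 3.3 (Recursion on rank).** *Let $\rho\colon D\to N$ be a map. For $1\le i\le r$, let $D_i\subset D$ be complemented and let $\delta_i\colon D_i\to D$ satisfy $\rho(\delta_ix)<\rho(x)$. Let $T\to D$ be a map, and let $\psi$ be an operation that takes $x\in D$ and elements $t_i\in T(\delta_ix)$, one for each $i$ with $x\in D_i$, to an element of $T(x)$. Then $T\to D$ has a section $f$ with*
$$f(x)=\psi\bigl(x,(f(\delta_ix))_i\bigr).$$

*Proof.* Add a point $*$ to both $D$ and $T$. Give it rank $0$ and raise all other ranks by $1$. Make each $\delta_i$ total by using the value $*$, and extend $\psi$ accordingly.

For a word $w$, let $xw$ be the result of applying the corresponding maps $\delta_i$ to $x$ in order. Induction shows that $xw=*$ when $|w|\ge\rho(x)$. For such $w$ put $F_x(w)=*$. By recursion on $j\le\rho(x)$, define an element
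$$(F_x(w))_w\in\prod_{|w|=\rho(x)-j}T(xw)\qquad\text{by}\qquad F_x(w)=\psi\bigl(xw,(F_x(wi))_i\bigr).$$
The last equation then holds for all $w$. Consequently $F_x(iw)=F_{\delta_ix}(w)$, by downward induction on $|w|$ starting at $\rho(x)$, the induction hypothesis being quantified over all words of the given length. Let $f(x)$ be the value of $F_x$ at the empty word. ∎

**Lemma 3.4 (Trees).** *Let $r\ge1$, and let $X\to I$ and $\mathrm{in}_1,\dots,\mathrm{in}_r,\mathrm{out}\colon O\to I$ be maps. There are maps $G\to I$ and $\rho\colon G\to N$ and an isomorphism*
$$G\cong\{(o,x_1,\dots,x_r)\mid o\in O,\ x_i\in(X\sqcup G)(\mathrm{in}_i\,o)\}$$
*over $I$, where the right side maps to $I$ by $\mathrm{out}$. If $g$ corresponds to $(o,x_1,\dots,x_r)$ and $x_i\in G$, then $\rho(x_i)<\rho(g)$.*

*Proof.* Call the image in $I$ of an element of $X\sqcup O$ its *sort*, using $\mathrm{out}$ on $O$. A *tree of height $n$* is a function $t$ from words of length at most $n$ to $X\sqcup O\sqcup\{*\}$, extended by $*$ to longer words, such that:

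- $t$ differs from $*$ at the empty word and at some word of length $n$;
- if $t(w)\in O$, then each $t(wi)$ differs from $*$ and has sort $\mathrm{in}_i\,t(w)$;
- if $t(w)\notin O$, then each $t(wi)$ is $*$.

All quantifiers can be bounded, and the existential one ranges over a complemented condition. So trees form an object by Lemma 3.2. Those with root in $X$ have height $0$ and form a copy of $X$. Let $G$ consist of those with root in $O$, and let $\rho$ be the height.

Send $t\in G$ to its root label and its subtrees $w\mapsto t(iw)$. Their heights are found by bounded search and are smaller than that of $t$. Grafting $r$ trees onto a new root gives the inverse map. ∎

## 4. Ranked extensions

Let $\mathcal E$ be a locos. We now construct factorisations by attaching cells in an order prescribed by $N$, and prove the Frobenius property for them.

We first record a form of the Eilenberg–Zilber lemma; compare [GHSS, Theorem 4.6].

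**Lemma 4.1.** *An object $X$ is cofibrant if and only if its degeneracy maps are complemented inclusions. In that case $X_m=\coprod_{[m]\twoheadrightarrow[n]}X_n^{\mathrm{nd}}$, where $X_n^{\mathrm{nd}}$ is the object of non-degenerate simplices. Subobjects and finite products of cofibrant objects are cofibrant.*

*Proof.* Having complemented degeneracies is inherited by finite products. It is also inherited by subobjects $X'\subset X$: a degeneracy map $X_n\to X_m$ has a retraction given by a simplicial operator, so $X'_n=X'_m\cap X_n$. Objects built from $\varnothing$ by a cell map have complemented degeneracies, and every cofibrant object is a retract of one.

Conversely, suppose that $X$ has complemented degeneracies. The usual proof of the Eilenberg–Zilber lemma uses only equations and finitely many case distinctions on whether a simplex is degenerate. It therefore gives the stated decomposition, which exhibits $\varnothing\to X$ as a cell map. ∎

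A *shape of level $d$* is an anodyne inclusion $K\subset L$ of finite simplicial sets with $\operatorname{sk}_{d-1}L\subset K$ and $\dim K\le d$. We need two examples: the horns $\Lambda^{d+1}_k\subset\Delta^{d+1}$, and the open prisms
$$(\{\varepsilon\}\times\Delta^d)\cup(\Delta^1\times\partial\Delta^d)\subset\Delta^1\times\Delta^d,\qquad\varepsilon\in\{0,1\}.$$

**Definition 4.2.** A map $A\to B$ is a *ranked extension of level $d$* if there are finitely many shapes $K_\alpha\subset L_\alpha$ of level $d$ and maps $\chi_\alpha\colon L_\alpha\otimes E_\alpha\to B$ and $\rho\colon\coprod_\alpha E_\alpha\to N$ with the following properties.

- **(R1)** These maps exhibit $B_m$ as $A_m\sqcup\coprod_\alpha\coprod_{\sigma\in(L_\alpha)_m\setminus(K_\alpha)_m}E_\alpha$. For $\sigma\notin K_\alpha$, we say that $\chi_\alpha(\sigma,e)$ *lies in the cell $e$*.
- **(R2)** For $\sigma\in K_\alpha$, the simplex $\chi_\alpha(\sigma,e)$ lies either in $A$ or in a cell $e'$ with $\rho(e')<\rho(e)$.

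A *ranked extension* is a composite $A=B^{-1}\to B^0\to B^1\to\cdots$ in which $B^{d-1}\to B^d$ has level $d$. It is a *horn extension* if all its shapes are horns.

An extension of level $d$ is invertible in degrees below $d$. Hence these composites exist, being eventually constant in each degree.

**Proposition 4.3.** *Ranked extensions are anodyne.*

*Proof.* It suffices to treat an extension $A\to B$ of level $d$. Let $Z\to B$ be a fibration with a section $s$ over $A$. We must extend $s$ to $B$. For each $\alpha$, choose a section $\varphi_\alpha$ of
$$Z(L_\alpha)\to Z(K_\alpha)\times_{B(K_\alpha)}B(L_\alpha).$$

We apply Lemma 3.3 to $D=\coprod E_\alpha$. For $e\in E_\alpha$, let $T(e)$ consist of the maps $L_\alpha\to Z$ over $\chi_\alpha(-,e)$ that agree with $s\chi_\alpha(-,e)$ on $\operatorname{sk}_{d-1}L_\alpha$. Enumerate the non-degenerate $d$-simplices $\sigma_i$ of $K_\alpha$. Let $\delta_ie$ be the cell containing $\chi_\alpha(\sigma_i,e)$, whenever this simplex is not in $A$. By (R1) the domain of $\delta_i$ is complemented, and by (R2) $\delta_i$ lowers the rank.

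Given elements $t_i\in T(\delta_ie)$, define $g\colon K_\alpha\to Z$ as follows. On the $(d-1)$-skeleton, and on those $\sigma_i$ that are sent into $A$, it is $s\chi_\alpha(-,e)$. For the other $\sigma_i$, write $\chi_\alpha(\sigma_i,e)=\chi_\beta(\tau,\delta_ie)$ with $\tau\notin K_\beta$, and put $g(\sigma_i)=t_i(\tau)$. The faces of $t_i(\tau)$ are given by $s$, so $g$ is simplicial. Let $\psi(e,(t_i))\in T(e)$ be the extension of $g$ provided by $\varphi_\alpha$.

We obtain a section $e\mapsto f_e$ of $T$ satisfying the recursion equation. Using (R1), extend $s$ by
$$s\chi_\alpha(\tau,e)=f_e(\tau)\qquad(\tau\notin K_\alpha).$$
This commutes with degeneracies, because $L_\alpha\setminus K_\alpha$ is closed under them. By the recursion equation, the same formula holds for the non-degenerate $\tau\in K_\alpha$, and hence for all $\tau\in L_\alpha$. Since $f_e$ is simplicial, so is $s$. ∎

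**Proposition 4.4.** *Every map $A\to Y$ factors as a horn extension followed by a fibration.*

*Proof.* Suppose that $B'=B^{d-1}\to Y$ has been constructed. Put $S=\operatorname{sk}_{d-1}\Delta^{d+1}$ and
$$I=B'(\partial\Delta^d)\times_{Y(\partial\Delta^d)}Y_d,\qquad O_k=B'(S)\times_{Y(S)}Y_{d+1}\quad(0\le k\le d+1).$$
An element $o\in O_k$ has faces $\partial_io\in I$. Let its output be $\partial_ko$ and its inputs be the other $d+1$ faces. Apply Lemma 3.4 to $B'_d\to I$ and $O=\coprod O_k$. We obtain $G=\coprod G_k$, where $G_k$ consists of the tuples $(o,(x_i)_{i\ne k})$ with $o\in O_k$ and $x_i\in B'_d\sqcup G$ of sort $\partial_io$.

First attach $\Delta^d\otimes G$ to $B'$, with boundaries and images in $Y$ prescribed by $G\to I$. The object of $d$-simplices becomes $B'_d\sqcup G$. An element $g=(o,(x_i))$ of $G_k$ now determines a map from $\partial\Delta^{d+1}$ whose $i$-th face is $x_i$ for $i\neq k$ and whose $k$-th face is $g$. Attach $\Delta^{d+1}\otimes G$ along these maps, using $o$ to map it to $Y$. Call the result $B^d$.

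The maps $\Delta^{d+1}\otimes G_k\to B^d$ satisfy (R1) for the shapes $\Lambda^{d+1}_k\subset\Delta^{d+1}$. They satisfy (R2) by the rank inequality of Lemma 3.4.

The union $B$ of all stages agrees with $B^d$ in degrees at most $d$. Hence
$$B(\Lambda^{d+1}_k)\times_{Y(\Lambda^{d+1}_k)}Y_{d+1}\cong G_k,$$
and the attached cells $G_k\to B_{d+1}$ provide fillers. ∎

For $W\to B$ and $A\to B$, write $W|_A$ for the pullback.

**Proposition 4.5 (Frobenius property).** *Let $A\to B$ be a horn extension and $W\to B$ a fibration with $W$ cofibrant. Then $W|_A\to W$ is an anodyne map between cofibrant objects.*

*Proof.* All the objects $W|_{B^d}$ are cofibrant by Lemma 4.1. So we may assume that $A\to B$ has a single level $d$. Put $n=d+1$. We will exhibit $W|_A\to W$ as a retract of a ranked extension whose shapes are open prisms.

*Step 1: deformations.* For a shape $\Lambda^n_k\subset\Delta^n$ with index $\alpha$, put
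$$V_\alpha=(\Delta^n\otimes E_\alpha)\times_BW,\qquad\partial V_\alpha=(\Lambda^n_k\otimes E_\alpha)\times_BW,$$
and let $\pi\colon V_\alpha\to W$ be the projection. The object $V_\alpha$ is cofibrant by Lemma 4.1. By (R1), $\pi$ identifies the simplices of the $V_\alpha$ outside the $\partial V_\alpha$ with those of $W$ outside $W|_A$.

As in [GZ, IV.2], there are $\varepsilon\in\{0,1\}$ and $h\colon\Delta^1\times\Delta^n\to\Delta^n$ such that $h$ is the identity at the end $1-\varepsilon$ and sends $(\{\varepsilon\}\times\Delta^n)\cup(\Delta^1\times\Lambda^n_k)$ into $\Lambda^n_k$. Explicitly, for $k<n$ take $\varepsilon=0$ and let $h(0,-)$ move only the vertex $k+1$, sending it to $k$. For $k=n$ take $\varepsilon=1$ and let $h(1,-)$ move only the vertex $n-1$, sending it to $n$.

Since $V_\alpha$ is cofibrant and $V_\alpha\to\Delta^n\otimes E_\alpha$ is a fibration, $h\otimes E_\alpha$ lifts to a homotopy
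$$H\colon\Delta^1\otimes V_\alpha\to V_\alpha$$
that is the identity at the end $1-\varepsilon$. It preserves the $E_\alpha$-coordinate and sends $(\{\varepsilon\}\otimes V_\alpha)\cup(\Delta^1\otimes\partial V_\alpha)$ into $\partial V_\alpha$.

*Step 2: attaching cylinders.* Form $M$ from $W$ by attaching each $\Delta^1\otimes V_\alpha$ along the restriction of $\pi H$ to
$$(\partial\Delta^1\otimes V_\alpha)\cup(\Delta^1\otimes\partial V_\alpha).$$
This is a pushout along a levelwise complemented inclusion, so it exists. The maps $\pi H$ define a retraction $M\to W$. Thus $W|_A\to W$ is a retract of $W|_A\to M$.

*Step 3: cells.* Take as cells of level $m$ the non-degenerate $m$-simplices $v$ of $V_\alpha$ outside $\partial V_\alpha$. The shape of $v$ is the prism $\Delta^1\times\Delta^m$, open at the end $1-\varepsilon$. It maps to $M$ by sending $(t,\theta)$ to the image of $(t,v\theta)$. The rank of $v$ is the rank of its $E_\alpha$-coordinate.

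The simplices of $M$ outside $W|_A$ correspond bijectively to pairs $(t,u)$, where $u$ is a simplex of some $V_\alpha$ outside $\partial V_\alpha$ and $t$ is a simplex of $\Delta^1$ that is not constant at $\varepsilon$. Those with $t$ constant at $1-\varepsilon$ are the simplices of $W$. By Lemma 4.1, $u=v\theta$ for a unique cell $v$ and a unique surjection $\theta$. These pairs $(t,\theta)$ are exactly the simplices outside the open prism, so the cells decompose $M$ as in (R1).

Now let $(t,\theta)$ belong to the open prism of a cell $v$ of level $m$. There are two cases.

- Suppose that $v\theta\notin\partial V_\alpha$ and that $t$ is not constant at $\varepsilon$. Then $\theta$ is not surjective, so $(t,v\theta)$ lies in a cell of level less than $m$.
- Otherwise, $(t,v\theta)$ is identified with $\pi H(t,v\theta)$, and $H(t,v\theta)$ belongs to $\partial V_\alpha$ and has the same $E_\alpha$-coordinate as $v$. By (R2) for $A\to B$, its image lies in $W|_A$ or in a cell of smaller rank. That cell has level at most $m$, because the open prism has dimension at most $m$.

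Hence $W|_A$ and the cells of level at most $m$ form a simplicial subobject $M^m\subset M$, and $M^{m-1}\to M^m$ is a ranked extension of level $m$. Proposition 4.3 completes the proof. ∎

## 5. The effective model structure

We can now combine the criterion of Section 2 with the constructions of Section 4.

**Theorem 5.1.** *Let $\mathcal E$ be a locos.*

1. *The effective model structure on $\mathsf s\mathcal E$ exists and is left and right proper.*
2. *A map between Kan complexes, or more generally between fibrations over a common base, is a weak equivalence if and only if it is a pointwise weak equivalence.*

*Proof.* By Theorem 2.1, it suffices to verify (F). By Propositions 4.3 and 4.4, every map factors as an anodyne horn extension $A\to B$ followed by a fibration.

Let $W\to B$ be a fibration, and choose a trivial fibration $\widehat W\to W$ with $\widehat W$ cofibrant. Then $\widehat W|_A\to W|_A$ is a trivial fibration. The map $\widehat W|_A\to\widehat W$ is a weak equivalence by Proposition 4.5 and Lemma 1.4(2). So $W|_A\to W$ is a weak equivalence by 2-out-of-3. ∎

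**Example 5.2.**

1. A countably lextensive category is a locos, with $\operatorname{List}A=\coprod_nA^n$. Thus Theorem 5.1 contains [GHSS, Theorem 9.9] and the properness results of that paper.
2. The theorem applies to every locally Cartesian closed lextensive category with a natural numbers object. Indeed, our proofs use only $N$ and the conclusion of Lemma 3.2, which is automatic here. This includes the effective topos and the category of assemblies.
3. It applies to arithmetic universes, to partitioned assemblies, and to the category of primitive recursive subsets of $\mathbb N$ with primitive recursive maps.

Neither the effective topos, nor assemblies over Kleene's first algebra, nor the primitive recursive category has a coproduct of countably many copies of $1$. In each of them, every object admits only countably many maps to $1\sqcup1$.

## 6. The necessity of natural numbers

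In this section $\mathcal E$ is lextensive and locally Cartesian closed. We show that a fibrant replacement of the circle forces the existence of a natural numbers object.

We regard the exact completion $\mathcal E_{\mathrm{ex}}$ as a full subcategory of presheaves of sets on $\mathcal E$ [HT]. It is closed under finite limits, images and quotients of equivalence relations. Each of its objects admits a pointwise surjection from an object of $\mathcal E$. It is a pretopos and $\mathcal E\to\mathcal E_{\mathrm{ex}}$ preserves finite coproducts [Car]. It is also locally Cartesian closed [CR].

**Lemma 6.1.** *Let $A\to B$ be anodyne in $\mathsf s\mathcal E$, and let $C\to B$ be a map of simplicial objects in $\mathcal E_{\mathrm{ex}}$ that is pointwise a Kan fibration. Then every section of $C$ over $A$ extends to $B$.*

*Proof.* Factor $A\to C$ as in Lemma 1.2, but at stage $n$ cover the object of lifting problems by some $E_n\in\mathcal E$. This gives $A\to Z\to C$, where $Z\in\mathsf s\mathcal E$ and $Z\to C$ is pointwise a trivial Kan fibration. Then $Z\to B$ is a fibration in $\mathsf s\mathcal E$, and we lift $A\to B$ against it. ∎

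Let $S=(\Delta^1/\partial\Delta^1)\otimes1$.

**Proposition 6.2.** *If there is an anodyne map $S\to\overline S$ with $\overline S$ a Kan complex, then $\mathcal E_{\mathrm{ex}}$ has a free group on one generator.*

*Proof.* Let $J$ be the presheaf of groups $E\mapsto\pi_1(\overline S[E],*)$. It belongs to $\mathcal E_{\mathrm{ex}}$, and the loop of $S$ defines a global element $t$ of $J$.

Let $G$ be a group in $\mathcal E_{\mathrm{ex}}$ with a global element $g$. Its nerve is pointwise a Kan complex, and $g$ defines a map from $S$ to this nerve. By Lemma 6.1 the map extends to $\overline S$. Taking fundamental groups gives a homomorphism $J\to G$ with $t\mapsto g$.

For uniqueness, it suffices to show that a subgroup $U\subset J$ in $\mathcal E_{\mathrm{ex}}$ containing $t$ is all of $J$. Let $Q\to\overline S_0$ be the object of homotopy classes of edges starting at $*$, taken modulo the action of $U$ and mapped to their endpoints. The objects $C_m=Q\times_{\overline S_0}\overline S_m$, formed using the initial vertex, constitute a simplicial object in $\mathcal E_{\mathrm{ex}}$. The map $C\to\overline S$ is pointwise the covering associated with $U$.

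Since $t\in U$, this covering has a section over $S$ through the trivial coset. By Lemma 6.1, the section extends to $\overline S$. So every loop at $*$ fixes the trivial coset, and $U=J$. ∎

We use the following theorem of Sattler and Wärn [SW], interpreted in a locally Cartesian closed lextensive category. Suppose that $J$ is an object with a point and an automorphism that satisfies *integer induction*. That is, every $T\to\Gamma\times J$ equipped with lifts of the point and of the automorphism has a section compatible with these lifts. Then the category has a natural numbers object.

**Theorem 6.3.** *Let $\mathcal E$ be lextensive and locally Cartesian closed. The effective model structure on $\mathsf s\mathcal E$ exists if and only if $\mathcal E$ has a natural numbers object. It is then left and right proper.*

*Proof.* Sufficiency and properness follow from Example 5.2(2).

Suppose that the model structure exists, and let $J$ be the free group of Proposition 6.2. Equip it with its unit and with left multiplication by $t$. To verify integer induction in $\mathcal E_{\mathrm{ex}}$, let $T\to\Gamma\times J$ be given, with a lift $p\colon\Gamma\to T$ of the unit and a lift $\sigma$ of the automorphism.

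By local Cartesian closure, there is a subgroup of $\operatorname{Aut}(T)\times J$ consisting of the pairs $(\tau,z)$ such that $\tau$ lies over left multiplication by $z$. It contains $(\sigma,t)$. Freeness gives a homomorphism from $J$ to this subgroup sending $t$ to $(\sigma,t)$, and by uniqueness it has the form $z\mapsto(\tau_z,z)$. Then $(\gamma,z)\mapsto\tau_z(p(\gamma))$ is the required section.

Hence $\mathcal E_{\mathrm{ex}}$ has a natural numbers object $N$. Choose a pointwise surjection $E\to N$ with $E\in\mathcal E$. Zero and successor lift to $E$, so this surjection has a section. Idempotents split in $\mathcal E$, so $N$ belongs to $\mathcal E$ and is a natural numbers object there. ∎

## 7. Complete and cocomplete categories

One might hope that the effective model structure exists whenever $\mathcal E$ has enough limits and colimits. We show that this is false, and then describe what remains true for locally presentable categories.

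Let $\kappa=2^{2^{\aleph_0}}$. Let $\beta_\kappa$ be the submonad of the ultrafilter monad $\beta$ consisting of the ultrafilters that contain a set of cardinality at most $\kappa$. It preserves $\kappa^+$-filtered colimits, so its category of algebras $\mathcal C_\kappa$ is locally presentable. The category $\mathcal C$ of compact Hausdorff spaces is the category of $\beta$-algebras, and restriction $\mathcal C\to\mathcal C_\kappa$ preserves limits. In both categories, the finite coproducts of copies of $1$ are the finite discrete spaces.

Let $\Theta$ be Higman's group
$$\Theta=\langle a_i\ (i\in\mathbb Z/4)\mid a_i^{-1}a_{i+1}a_i=a_{i+1}^2\rangle .$$
It is infinite and has no non-trivial finite quotient [Hig].

**Lemma 7.1.** *Let $Z$ be a Kan complex in $\mathcal C$ or in $\mathcal C_\kappa$. Then every homomorphism $\Theta\to\pi_1(Z[1],z)$ is trivial.*

*Proof.* The simplicial set $Z[1]$ is the underlying simplicial set of $Z$. The loops at $z$ form a subalgebra of $Z_1$. The homotopy relation and the graphs of composition and inversion are images of subalgebras of $Z_2$. Hence $G=\pi_1(Z[1],z)$ is a group object in the category in question.

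We claim that every countable subgroup $G'\subset G$ is contained in a compact Hausdorff group. This is clear for $\mathcal C$. For $\mathcal C_\kappa$, note that on compact Hausdorff spaces of cardinality at most $\kappa$, subalgebras are the closed subspaces and homomorphisms are the continuous maps. The subalgebra $G''$ generated by $G'$ is a quotient of $\beta\mathbb N$, which has cardinality $\kappa$. The congruence defining this quotient is therefore closed, so $G''$ is a compact Hausdorff space in which $G'$ is dense. Then $G'\times G'$ generates $G''\times G''$. Multiplication thus restricts to a continuous operation on $G''$, and so does inversion. This proves the claim.

By the Peter–Weyl theorem, finite-dimensional unitary representations separate the points of a compact Hausdorff group. By Mal'cev's theorem, finitely generated linear groups are residually finite. So $\Theta$ has trivial image in every compact Hausdorff group. ∎

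**Theorem 7.2.** *The effective model structure exists neither on $\mathsf s\mathcal C$ nor on $\mathsf s\mathcal C_\kappa$.*

*Proof.* Let $Y$ be a finite simplicial set triangulating the presentation complex of $\Theta$. It has trivial first homology and Euler characteristic $1$, so it is acyclic. We identify $Y$ with $Y\otimes1$.

Suppose that the model structure exists, and choose an anodyne map $j\colon Y\to Z$ with $Z$ a Kan complex. By Lemma 7.1, $Y\to Z[1]$ is trivial on fundamental groups, so it lifts to the universal cover of a component of $Z[1]$. A map from an acyclic complex to a simply connected space is null-homotopic, by obstruction theory. Hence $j$ is homotopic to a constant map.

Lifting $j$ against $\Delta^1\pitchfork Z\to Z\times Z$ extends this homotopy to one between $\mathrm{id}_Z$ and a constant map. So $Z\to1$ is a trivial fibration. By 2-out-of-3, the cofibration $1\to Y$ given by a vertex is a trivial cofibration, that is, it is anodyne.

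Now let $\Theta$ act by translation on the compact space $F=\{0,1\}^\Theta$, and let $X\to Y$ be the associated covering. Each $X_m$ is a finite disjoint union of copies of $F$, and the simplicial operators are continuous. The maps
$$X_n\to X(\Lambda^n_k)\times_{Y(\Lambda^n_k)}Y_n$$
are continuous bijections of compact Hausdorff spaces, hence isomorphisms. Thus $X\to Y$ is a fibration in both categories. Since $1\to Y$ is anodyne, every point of $F$ extends to a section over $Y$, and is therefore fixed by $\Theta$. But the non-constant functions in $F$ are not fixed, a contradiction. ∎

In particular, the two weak factorisation systems considered in [GHSS, Remark 9.10] need not form a Quillen model structure. The obstruction lies entirely in the fibrations with non-fibrant codomain, as our last result shows.

**Theorem 7.3.** *Let $\mathcal E$ be locally presentable. There is a left proper Quillen model structure on $\mathsf s\mathcal E$ with the cofibrations, trivial fibrations and weak equivalences of Section 1. Its fibrant objects are the Kan complexes, and its fibrations between fibrant objects are the Kan fibrations.*

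*Proof.* The pairs (cofibrations, trivial fibrations) and (anodyne maps, fibrations) are accessible weak factorisation systems. They are generated by the small categories of arrows $\partial\Delta^n\otimes E\to\Delta^n\otimes E$ and $\Lambda^n_k\otimes E\to\Delta^n\otimes E$, with $E$ ranging over a small dense subcategory of $\mathcal E$.

Let $\mathbf A$ be the class of cofibrations that lift against all fibrations between Kan complexes. It contains the anodyne maps. By Henry's left saturation theorem for accessible premodel categories [Hen2, Theorem 4.1], $\mathbf A$ is the left class of a weak factorisation system. The right class of this system consists of fibrations and contains all fibrations between Kan complexes.

We claim that $\mathbf A$ consists of the cofibrations that are weak equivalences. The theorem then follows from Lemmas 1.2 and 1.4 and the retract argument.

For $Z\in\mathsf s\mathcal E$, define $Z^\sharp_n=Z(\operatorname{Nerve}(\Delta/[n]))$, using the completeness of $\mathcal E$. Pointwise, $(-)^\sharp$ is right adjoint to $K\mapsto\operatorname{Nerve}(\Delta/K)$. This functor preserves monomorphisms and weak equivalences, so $(-)^\sharp$ preserves fibrations and Kan complexes. For a Kan complex $Z$ and a finite simplicial set $K$, the Bousfield–Kan formula for the homotopy limit gives
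$$\mathsf{sSet}(K,R(X,Z))=\mathsf s\mathcal E(X,(K\pitchfork Z)^\sharp).$$
A map $A\to B$ in $\mathbf A$ lifts against $(\Delta^m\pitchfork Z)^\sharp\to(\partial\Delta^m\pitchfork Z)^\sharp$. Hence $R(B,Z)\to R(A,Z)$ is a trivial Kan fibration, and $A\to B$ is a weak equivalence.

Conversely, let $A\to B$ be a cofibration and a weak equivalence. Choose an anodyne map $B\to\overline B$ with $\overline B$ a Kan complex. Factor $A\to\overline B$ as an anodyne map $A\to\overline A$ followed by a fibration. This fibration is a weak equivalence between Kan complexes, so it is trivial. Therefore there is a map $B\to\overline A$ under $A$ and over $\overline B$.

Consider a lifting problem of $A\to B$ against a fibration $Z\to Z'$ between Kan complexes. Extend $B\to Z'$ to $\overline B$, and then solve the resulting problem for $A\to\overline A$. Composing the solution with $B\to\overline A$ solves the original problem. ∎
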